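\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[font=footnotesize]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem*{VAL}{Vizing's Adjacency Lemma (VAL)}
\newtheorem*{HZconj}{Hilton--Zhao Conjecture}
\newtheorem*{redlem}{Reducibility Lemma}
\newtheorem*{mainthm}{Main Theorem}

\title{A Short Proof of the Hilton--Zhao Conjecture\\ for Maximum Degree 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston and Rabern proved that $K_5-e$ is the only connected class 2 graph with
maximum degree 4 whose vertices of degree 4 induce a subgraph of maximum degree
at most 2. This is the case $\Delta=4$ of a conjecture of Hilton and Zhao. We
give a short proof. It uses one reducible configuration in place of three, and
it assumes only Vizing's Theorem and Vizing's Adjacency Lemma.
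\end{abstract}

\section{Introduction and Proof Outline}

All graphs here are finite and simple. We write $\chi'(G)$ for the least number
of colors in a proper edge-coloring of $G$, and $\Delta$ for the maximum degree.
Vizing's Theorem~\cite{V64} says that $\chi'(G)$ is either $\Delta$ or
$\Delta+1$; accordingly, $G$ is \emph{class 1} or \emph{class 2}. Telling the
two classes apart is NP-hard~\cite{Holyer}, but one obstruction is easy to see.
Each color class is a matching, so $G$ is class 2 whenever
$|E(G)|>\Delta\lfloor|V(G)|/2\rfloor$. Such graphs are called \emph{overfull}.

A class 2 graph is \emph{critical} if all of its proper subgraphs can be
edge-colored with $\Delta$ colors. A \emph{$k$-vertex} has degree $k$, and a
\emph{$k$-neighbor} is a neighbor of degree $k$. We need the following classical
fact~\cite{V65}; see also~\cite{SSTF}.

\begin{VAL}
If $vv'$ is an edge of a critical graph, then $v$ has at least $\Delta+1-d(v')$
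neighbors of degree $\Delta$ other than $v'$.
\end{VAL}

The $\Delta$-vertices of $G$ induce its \emph{core}. A graph whose core is a
forest is class 1~\cite{Fournier}, and Hilton and Zhao~\cite{HZ96} proposed an
answer for cores of maximum degree 2. Here $P^*$ is the Petersen graph minus a
vertex.

\begin{HZconj}
Among connected graphs with $\Delta\ge3$ whose core has maximum degree at most
2, the class 2 graphs are exactly $P^*$ and the overfull graphs.
\end{HZconj}

Cariolaro and Cariolaro~\cite{CC} settled the case $\Delta=3$. Cranston and
Rabern~\cite{CR} settled $\Delta=4$ by proving three configurations reducible,
each through a long analysis of Kempe swaps. Cao, Chen, Jing, and
Shan~\cite{CCJS2} then proved the conjecture for all $\Delta\ge4$, using a theory
of pseudo-multifans and lollipops developed in a companion paper~\cite{CCJS1}.

We give a short proof for $\Delta=4$. It starts with a degree count, which is
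part of a lemma of Hilton and Zhao~\cite{HZ92}.

\begin{lem}\label{degrees}
Let $H$ be a critical graph with $\Delta=4$ whose core has maximum degree at most
2. Every 4-vertex of $H$ has exactly two 4-neighbors and two 3-neighbors.
\end{lem}
\begin{proof}
A 4-vertex $v$ has at most two 4-neighbors, so it has a neighbor of degree at
most 3. For each such neighbor $v'$, VAL gives $v$ at least $5-d(v')$ neighbors
of degree 4. So $d(v')=3$, and $v$ has exactly two 4-neighbors.
\end{proof}

The only configuration we need is shown in Figure~\ref{fig}.

\begin{redlem}
Let $H$ be a critical graph with $\Delta=4$. If $urw$ is a path of 4-vertices,
each with exactly two 3-neighbors, then $u$, $r$, and $w$ have the same
3-neighbors.
\end{redlem}

We prove this in Section~\ref{sec:red}. The theorem of Cranston and Rabern
follows at once.

\begin{mainthm}
Let $G$ be a connected graph with $\Delta=4$ whose core has maximum degree at
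most 2. Then $G$ is class 2 if and only if $G=K_5-e$. In particular, the
Hilton--Zhao Conjecture holds for $\Delta=4$.
\end{mainthm}
\begin{proof}
The graph $K_5-e$ has 5 vertices and 9 edges, so it is overfull and class 2.
Conversely, let $G$ be class 2, and let $H$ be a minimal subgraph with
$\chi'(H)>4$. By Vizing's Theorem $H$ has maximum degree 4. So $H$ is critical,
its core lies in that of $G$, and Lemma~\ref{degrees} applies.

Working in $H$, choose a 4-vertex $r$, with 4-neighbors $u,w$ and 3-neighbors
$a,b$. By the Reducibility Lemma, $a$ and $b$ both have neighborhood
$\{u,r,w\}$. Let $u'$ be the 4-neighbor of $u$ other than $r$. The same lemma,
applied to $ruu'$, shows that $u'$ is adjacent to $a$. Hence $u'=w$, and these
five vertices induce $K_5-e$ in $H$.

No other edge of $G$ meets these five vertices. Indeed, $u$, $r$, and $w$
already have degree 4, and another edge at $a$ or $b$ would give $r$ three
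4-neighbors in $G$. As $G$ is connected, $G=K_5-e$.
\end{proof}

Several ingredients come from earlier work. For connected class 2 graphs with
core of maximum degree at most 2, the conclusion of the Reducibility Lemma is
the case $\Delta=4$ of \cite[Theorem~2.3(i)]{CCJS2}. Lemma~\ref{fan} below is a
small case of Vizing's fan argument. The notation $(i;j)$ and the method of
moving between these pairs by successive swaps are from~\cite{CR}. The colorings
that we call locked occur in the third reducibility lemma of~\cite{CR}, and they
are instances of the lollipops of~\cite{CCJS1}. The proofs below use no result
from these papers.

What shortens the argument is its organization. We delete the vertex $r$, rather
than an edge, and track just four sets of missing colors. We then use the
neighbors of $u$ to put the coloring into a normal form. After that, a single
Kempe chain at $w$ gives a contradiction, however the 3-neighbors of $u$ and $w$
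overlap.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,
  v/.style={circle,draw,minimum size=17pt,inner sep=0pt},
  every node/.append style={font=\footnotesize}]
\node[v,very thick] (r) at (0,0) {$r$};
\node[v,very thick,label=above:{$\{1\}$}] (u) at (-2.2,0) {$u$};
\node[v,very thick,label=above:{$\{2\}$}] (w) at (2.2,0) {$w$};
\node[v,label=below:{$\{1,3\}$}] (a) at (-0.7,-1.2) {$a$};
\node[v,label=below:{$\{2,3\}$}] (b) at (0.7,-1.2) {$b$};
\node[v,label=below:{$\{1\}$}] (x) at (-3.6,-1.2) {$x$};
\node[v] (y) at (-2.2,-1.2) {$y$};
\node[v] (z) at (2.2,-1.2) {$z$};
\node[v] (zz) at (3.6,-1.2) {$z'$};
\draw[dashed] (r)--(u) (r)--(w) (r)--(a) (r)--(b);
\draw (u)--node[above left]{$2$}(x);
\draw (u)--(y) (w)--(z) (w)--(zz);
\end{tikzpicture}
\caption{The reducible configuration. Bold vertices have degree 4 and the others
have degree 3. We require $x\notin\{a,b\}$, but $y$, $z$, and $z'$ may coincide
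with other 3-vertices shown. The labels describe a locked coloring of $H-r$,
with missing colors in braces.}
\label{fig}
\end{figure}

\section{Reducibility Lemmas}\label{sec:red}

Suppose that the Reducibility Lemma fails for the path $urw$ in $H$. Let $a$ and
$b$ be the 3-neighbors of $r$, and let $N=\{u,w,a,b\}$. Degrees always refer to
$H$. A 3-vertex not in $N$ is \emph{outer}. By symmetry, we may assume that $u$
has an outer neighbor $x$. These assumptions hold throughout the section.

A \emph{coloring} is a proper edge-coloring of $H-r$ with colors $0,1,2,3$. A
vertex \emph{sees} the colors on its edges and \emph{misses} the others. Let
$L(v)$ be the set of colors missed by $v$. So $a$ and $b$ each miss two colors,
while $u$, $w$, and the outer vertices each miss one. The \emph{profile} of a
coloring is $(L(u),L(w),L(a),L(b))$, where we write $13$ for $\{1,3\}$, and so
on. To \emph{extend by $(i,j,k,\ell)$} is to put these four distinct colors on
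$ru,rw,ra,rb$, in that order. Since $H$ is class 2, any proper extension is a
contradiction.

An \emph{$(i,j)$-chain} is a component of the subgraph formed by the edges
colored $i$ or $j$. If $v$ misses exactly one of $i$ and $j$, then the chain at
$v$ is a path with $v$ as an end, and its interior vertices see both colors. The
two ends are \emph{$(i,j)$-linked}. An \emph{$(i,j)$-swap at $v$} exchanges $i$
and $j$ on this path. It changes $L$ only at the two ends, and it does not affect
the chains in the other two colors.

An edge from $u$ or $w$ to an outer vertex $z$ has \emph{type} $(i;j)$ if it has
color $i$ and $z$ misses $j$. We write $(i;j)\to(i';j')$ for the effect of a
$(j,j')$-swap at $z$. Here $i'=j$ if $i=j'$, and $i'=i$ otherwise.

A coloring is \emph{standard} if its profile is $(1,2,13,23)$. We are free to
rename the colors and to exchange the names $a$ and $b$. Our first two lemmas do
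not involve $x$, so they are symmetric in $u$ and $w$.

\begin{lem}\label{fan}
Suppose that $L(u)=1$ and $L(w)=2$, and that $a$ and $b$ both miss 3 and see 0.
Then $L(a)\ne L(b)$, so we may take the coloring to be standard. Moreover, for
$j\in\{1,2,3\}$, every $(0,j)$-chain with one end in $N$ has both ends in $N$.
\end{lem}
\begin{proof}
If $j\in L(a)$, then the $(0,j)$-chain at $a$ ends in $N$; otherwise we swap it
and extend by $(1,2,0,3)$. The same holds for $b$.

Suppose that $L(a)=L(b)$; by symmetry, both are $13$. The vertices of $N$ that
are ends of $(0,1)$-chains are $u$, $a$, and $b$. The chains at $a$ and $b$
cannot both end at $u$, so $a$ and $b$ are linked. Now a $(0,1)$-swap at $u$ lets
us extend by $(0,2,1,3)$.

Thus $L(a)\ne L(b)$. Each $j\in\{1,2,3\}$ is now missed by exactly two vertices
of $N$, at least one of which is $a$ or $b$. So these two are $(0,j)$-linked.
\end{proof}

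We often use two consequences of Lemma~\ref{fan}. In a standard coloring,
\emph{every $(0,j)$-swap at an outer vertex keeps the coloring standard}. Also,
\emph{no edge at $u$ has type $(0;1)$}, since such an edge would be a whole
$(0,1)$-chain.

\begin{lem}\label{choice}
Suppose that $L(a)=13$ and $L(b)=23$, and that $u$ misses 1 or 2 but is
$(1,2)$-linked to neither $a$ nor $b$. Then $w$ misses 1 or 2.
\end{lem}
\begin{proof}
Suppose instead that $w$ misses 0 or 3. Then the $(1,2)$-chain at $u$ ends outside
$N$. So we can make $u$ miss either 1 or 2, without changing the rest of the
profile or any $(0,3)$-chain.

If $w$ misses 0, make $u$ miss 1 and extend by $(1,0,3,2)$. If $w$ misses 3, then
at least one of $a$ and $b$ is not $(0,3)$-linked to $w$. By the symmetry
exchanging $a$ with $b$ and 1 with 2, assume it is $a$. Make $u$ miss 1, do a
$(0,3)$-swap at $a$, and extend by $(1,3,0,2)$.
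\end{proof}

We now use $x$ to reach our normal form, in two steps.

\begin{lem}\label{standard}
There is a standard coloring.
\end{lem}
\begin{proof}
Suppose not. Call a coloring \emph{split} if $L(u)\ne L(w)$. Since $H$ is
critical, $H-ra$ has a proper 4-edge-coloring, and its restriction to $H-r$ is
split.

Consider any split coloring, say with $L(u)=1$ and $L(w)=2$. We cannot give $ra$
and $rb$ the colors 0 and 3, in either order. So either one of $L(a),L(b)$ is
$12$, or else $a$ and $b$ miss the same color in $\{0,3\}$ and see the other. In
the second case Lemma~\ref{fan} gives a standard coloring. Hence
\begin{equation}\label{star}
\text{in every split coloring, $L(u)\cup L(w)$ equals $L(a)$ or $L(b)$.}
\end{equation}

We claim that in every split coloring, if $j\in L(u)$ and
$i\notin L(u)\cup L(w)$, then the $(i,j)$-chain at $u$ ends at $a$ or $b$. By
\eqref{star}, we can rename so that $j=1$, $i=2$, $L(w)=3$, and $L(a)=13$. If the
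claim fails, then the chain ends outside $N$. Swapping it makes
$L(u)\cup L(w)=23$, so \eqref{star} gives $L(b)=23$. This contradicts
Lemma~\ref{choice}. By symmetry, the claim also holds with $u$ and $w$ exchanged.

Now take a coloring with $L(u)=1$ and $L(w)=2$. By the claim, swaps at $x$ that
use one color from $\{0,3\}$ and one from $\{1,2\}$ never change $L(u)$ or
$L(w)$. Up to exchanging the names of 0 and 3, the type of $ux$ appears in the
following sequence of such swaps:
\[
(2;1)\to(2;0)\to(0;2)\to(0;3)\to(0;1).
\]
At the last step, the $(0,1)$-chain at $u$ is the single edge $ux$, which
contradicts the claim.
\end{proof}

A standard coloring is \emph{locked} if some edge at $u$ has type $(2;1)$.

\begin{lem}\label{locked}
There is a locked coloring.
\end{lem}
\begin{proof}
Suppose not. In a standard coloring, an edge from $u$ to an outer vertex has one
of the following eight types, and each swap shown keeps the coloring standard:
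\begin{align*}
(0;2)\text{ or }(2;3)&\to(2;0)\to(2;1),\\
(0;3)\text{ or }(3;2)&\to(3;0)\to(3;1).
\end{align*}
So the types in the first row never occur. By Lemma~\ref{standard} and the second
row, there is a standard coloring in which $ux$ has type $(3;1)$. Let $y$ be the
other 3-neighbor of $u$. The edge $uy$ has color 0 or 2.

\textbf{Case 1: $\boldsymbol{y}$ is outer.}
Now $uy$ must have type $(0;3)$. A $(0,3)$-swap at $y$ recolors both $uy$ and
$ux$. This gives $ux$ type $(0;1)$, which is impossible.

\textbf{Case 2: $\boldsymbol{y\in\{a,b\}}$ and $\boldsymbol{uy}$ has color 0.}
Do a $(0,1)$-swap at $x$. This chain avoids $u$, since $u$ is $(0,1)$-linked to
$a$. Now $x$ misses 0 and $y$ misses 3, so the path $xuy$ is a whole
$(0,3)$-chain. This contradicts Lemma~\ref{fan}.

\textbf{Case 3: $\boldsymbol{y\in\{a,b\}}$ and $\boldsymbol{uy}$ has color 2.}
Since $b$ misses 2, we have $y=a$. Recolor $ua$ with 1, which gives the profile
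$(2,2,23,23)$. Then do a $(0,2)$-swap at $w$. Afterward $ua$ still has color 1,
$ux$ still has type $(3;1)$, and $a$ and $b$ still miss 3.

If the swapped chain did not end at $u$, then exchange the colors of $ua$ and
$ux$, and extend by $(2,0,1,3)$. So it ended at $u$, and the profile is
$(0,0,23,23)$. Now $u$ and $w$ are $(0,1)$-linked; otherwise a $(0,1)$-swap at
$u$ lets us extend by $(1,0,2,3)$. Hence a $(0,1)$-swap at $x$ changes neither
the profile nor any edge at $u$. Do this swap, and then recolor $ux$ with 0 and
$ua$ with 3. The profile is now $(1,0,12,23)$, and we extend by $(1,0,2,3)$.
\end{proof}

It remains to look at the neighbors of $w$.

\begin{proof}[Proof of the Reducibility Lemma]
We first prove three facts about every locked coloring. From now on, $x$ denotes
the outer vertex for which $ux$ has type $(2;1)$.

\smallskip
\textbf{(A)} \emph{A $(0,2)$- or $(0,3)$-swap at an outer vertex keeps the
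coloring locked.}

The coloring stays standard. Since $x$ misses only 1, it is not an end of the
swapped chain, so it still misses 1. The color of $ux$ could change only to 0,
and type $(0;1)$ is impossible.

\smallskip
\textbf{(B)} \emph{The vertices $a$ and $b$ are $(1,2)$-linked.}

The $(1,2)$-chain at $u$ is the single edge $ux$, and $w$ is linked to at most one
of $a$ and $b$. So if (B) fails, then the $(1,2)$-chain at $a$ or at $b$ ends
outside $N$. Swapping it gives $L(a)=L(b)$, which contradicts Lemma~\ref{fan}.

\smallskip
\textbf{(C)} \emph{If $z$ is a 3-neighbor of $w$ and $wz$ has color 0 or 3, then
$z$ is $(1,2)$-linked to $w$.}

Suppose first that $z\in\{a,b\}$. Then $z$ misses 3, so $wz$ has color 0. By (B),
a $(1,2)$-swap at $a$ exchanges $L(a)$ and $L(b)$ and keeps the coloring locked
after renaming, so we may assume $z=b$. Recolor $wb$ with 2 and $ux$ with 1. The
profile becomes $(2,0,13,03)$, and we extend by $(2,0,1,3)$.

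So $z$ is outer (possibly $z=x$). Suppose it is not $(1,2)$-linked to $w$. We make
$z$ miss 2, if it does not already, as follows. If $z$ misses 0 or 3, use the
swaps $(0;3)\to(3;0)\to(3;2)$; by (A), the coloring stays locked. If $z$ misses 1,
use a $(1,2)$-swap at $z$. This chain may end at $u$, but it avoids $w$ by
assumption, and it avoids $a$ and $b$ by (B).

In each case, $w$ and $z$ now both miss 2, the edge $wz$ has color 0 or 3, and $u$
misses 1 or 2. Also $L(a)=13$ and $L(b)=23$, and $a$ and $b$ are $(1,2)$-linked.
Recolor $wz$ with 2. The chain from $a$ to $b$ contains neither $w$ nor $z$, so it
is unchanged, and $u$ is $(1,2)$-linked to neither $a$ nor $b$. But now $w$ misses
0 or 3, which contradicts Lemma~\ref{choice}. This proves (C).

\smallskip
By Lemma~\ref{locked}, we can choose a locked coloring. Let $z$ and $z'$ be the
3-neighbors of $w$. Since $w$ misses 2, the edges $wz$ and $wz'$ have colors in
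$\{0,1,3\}$. By (C), at most one of them has color 0 or 3, so we may assume that
$wz'$ has color 1. In particular, $z'\ne a$. If $z'=b$, then $z'$ misses 2.
Otherwise $z'$ is outer, and we can make it miss 2 by the swaps
$(1;3)\to(1;0)\to(1;2)$; by (A), the coloring stays locked.

Now the $(1,2)$-chain at $w$ is the single edge $wz'$. So $wz$ has color 0 or 3,
but $z$ is not $(1,2)$-linked to $w$. This contradicts (C).
\end{proof}

\end{document}
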